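\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pn}{{\mathbb{P}^n}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\NC}{\mathcal{NC}}
\newcommand{\tD}{{\rm T}\sD}
\newcommand{\Fol}{\mathbb{F}{\rm ol}}
\newcommand{\Dist}{\mathbb{D}{\rm ist}}
\newcommand{\dV}{\mathrm{dV}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\cont}{\mathbin{\lrcorner}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\extp}{{\textstyle\bigwedge}}
\DeclareMathOperator{\sing}{Sing}
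\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{propintro}[thmintro]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Holomorphic distributions of degree two and arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the holomorphic distributions of degree two on projective spaces, with no integrability assumption. When the dimension and the codimension $q$ are at least two, every such distribution has one of nine explicit normal forms. The space of these distributions has six irreducible components if $q\geq4$, seven if $q=3$, and eight if $q=2$. We also find local equations for the scheme of degree-two foliations along its null-correlation component, in every dimension. This component has multiplicity five if $q=5$, and contains an embedded component if $q\geq6$.
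\end{abstract}

\maketitle

\section{Introduction}

The irreducible components of the space $\Fol(d,k,n)$ of $k$-dimensional foliations of degree $d$ on $\pn$ are well understood only for small $d$. Degree one is due to Jouanolou \cite{Jou} and to Loray, Pereira and Touzet \cite{LPT}, and degree two in codimension one to Cerveau and Lins Neto \cite{CLN}. Corr\^ea and Muniz \cite[Theorem A]{CM} determined the components of $\Fol(2,2,n)$. They are four logarithmic components, the linear pullback component, the affine-Lie components and, for $n\geq7$, a null-correlation component. For $k>2$ they divided the foliations of degree two into five classes \cite[Theorem B]{CM}.

Foliations form a closed subset of the space $\Dist(d,k,n)$ of all distributions, which is defined by the Pl\"ucker equations alone. Put $q=n-k$. If $k=1$ or $q=1$, this space is open in a projective space, and the interest lies in stratifying it; see \cite{CCJ,GJM}. If $k,q\geq2$, distributions of degree zero are integrable \cite[\S2.3]{FKLM}, and there are openness results for distributions with split or locally free tangent sheaf \cite{CP,PdS}. We know of no earlier list of components in positive degree. Our main result solves the problem of \cite[Theorem A]{CM} without the integrability hypothesis and without the restriction $k=2$.

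\begin{thmintro}\label{thm:A}
Let $k\geq2$ and $q=n-k\geq2$. The irreducible components of $\Dist(2,k,n)$ are the following.
\begin{enumerate}
\item Six components $\cV_2$, $\cV_{1,1}$, $\cM$, $\cN$, $\cP_{1,1}$ and $\cP_2$, for every $q$;
\item The component $\cC_{1,1,1}$, if $q=3$;
\item Two components $\cC_{1,2}$ and $\cC'$, if $q=2$.
\end{enumerate}
\end{thmintro}

These components are the closures of the families in the next theorem, which applies to every distribution and not only to a general one. A distribution of degree two is given by a pointwise decomposable $q$-form $\omega$ on $V=\CC^{n+1}$, with cubic coefficients, that is annihilated by the radial vector field $\rad$. Below, $\dV$ is the volume form, the $z_i$ are constant vectors, the $l_i$ and $b_i$ are linear polynomials, and $\theta_i\in H^0(\Omega^1_\pn(2))=\extp^2V^*$.

\begin{thmintro}\label{thm:B}
Let $\omega$ define a distribution of degree two with $k,q\geq2$. Then either $\omega=(\rad\wedge\Pi)\cont\dV$, where the $k$-vector $\Pi$ has one of the forms
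\begin{itemize}
\item[$(\cV_2)$] $\Pi=X\wedge z_1\wedge\dots\wedge z_{k-1}$, with $X$ a quadratic vector field;
\item[$(\cV_{1,1})$] $\Pi=X_1\wedge X_2\wedge z_1\wedge\dots\wedge z_{k-2}$, with $X_1,X_2$ linear vector fields;
\item[$(\cM)$] $\Pi=f\,z_1\wedge\dots\wedge z_k+X\wedge\sum_i(-1)^ib_i\,z_1\wedge\dots\wedge\widehat{z_i}\wedge\dots\wedge z_k$, with $f$ a quadratic polynomial and $X$ a linear vector field;
\item[$(\cN)$] $\Pi$ is of null-correlation type, as in Example \ref{ex:null};
\item[$(\cP_{1,1})$] $\Pi\cont\dV=\eta_1\wedge\eta_2\wedge dl_1\wedge\dots\wedge dl_{q-1}$, with $\eta_1,\eta_2$ linear $1$-forms;
\item[$(\cP_2)$] $\Pi\cont\dV=\eta\wedge dl_1\wedge\dots\wedge dl_q$, with $\eta$ a quadratic $1$-form;
\end{itemize}
or one of the following holds:
\begin{itemize}
\item[$(\cC_{1,1,1})$] $q=3$ and $\omega=\theta_1\wedge\theta_2\wedge\theta_3$;
\item[$(\cC_{1,2})$] $q=2$ and $\omega=\theta_1\wedge\eta$, with $\eta\in H^0(\Omega^1_\pn(3))$;
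\item[$(\cC')$] $q=2$ and $\omega=l_1\,\theta_2\wedge\theta_3+l_2\,\theta_3\wedge\theta_1+l_3\,\theta_1\wedge\theta_2$.
\end{itemize}
\end{thmintro}

Thus the number of components is bounded for distributions, whereas for foliations it is unbounded \cite{PdS}. The contrast arises because all the affine-Lie components lie in the single component $\cV_{1,1}$.

We say that a distribution \emph{lifts} if $\omega=(\rad\wedge\Pi)\cont\dV$ for a pointwise decomposable polynomial $k$-vector $\Pi$. A foliation always lifts, because $d\omega$ is decomposable, and this is the starting point of \cite{CM}. Without integrability there may be no lift, and the main part of our proof determines when this can happen. A Chern class identity shows that either the tangent sheaf or the normal sheaf has small $c_2$. In the first case, a bound on projective dimension kills the obstruction to lifting. In the second case we are led to a subvariety of codimension two and degree at most four. The radial vector field forces it to be irreducible, and the classification of varieties of low degree applies. Once a lift exists, we find $\Pi$ by adapting the argument of \cite[Lemma 4.1]{CM}.

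The description of $\cN$ also gives new information on foliations. Corr\^ea and Muniz proved that their null-correlation component is generically reduced for $n\geq8$ and generically nonreduced for $n=7$. We obtain its local equations, for every $k$. Call the logarithmic, linear pullback and affine-Lie components of \cite[\S2]{CM} \emph{classical}.

\begin{thmintro}\label{thm:C}
Let $k,q\geq2$. Besides the classical components, $\Fol(2,k,n)$ has no irreducible component if $q\leq4$, and exactly one component $\NC_{k,n}$ if $q\geq5$. Its dimension is $4n+(k+3)q-13$. At the general point of a subvariety of $\NC_{k,n}$ of codimension $q-5$, the scheme $\Fol(2,k,n)$ is smoothly equivalent to the germ at the origin of
\[
\operatorname{Spec}\CC[t_1,\dots,t_4,y_1,\dots,y_{q-5}]/(t_it_j,\ t_iy_l).
\]
In particular, $\NC_{k,n}$ has multiplicity five if $q=5$. If $q\geq6$, it is generically reduced and contains an embedded component. Hence $\Fol(2,k,n)$ is nonreduced for every $q\geq5$.
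\end{thmintro}

Theorems \ref{thm:A} and \ref{thm:B} do not use the classification in \cite{CM}. Theorem \ref{thm:C} uses it only to exclude further components.

In degrees zero and two, every distribution with $q\geq d+2$ lifts. The same statement in all degrees would reduce the study of distributions of large codimension to that of maps of degree $d$ to Grassmannians. It turns out to be false, even with any other linear bound.

\begin{propintro}\label{prop:D}
For every $C>0$ there is a distribution on a projective space, of some degree $d$ and codimension $q>C(d+1)$, that does not lift.
\end{propintro}

Section \ref{sec:prelim} sets up the notation and describes the nine families. Section \ref{sec:quad} classifies decomposable quadratic multivectors, and Section \ref{sec:lift} treats the lifting problem. Section \ref{sec:null} is devoted to the null-correlation component. The four results above are proved in Section \ref{sec:class}.

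\section{Holomorphic distributions}\label{sec:prelim}

We write $\pn=\PP(V)$, $S=\operatorname{Sym}V^*$, $\OO=\OO_\pn$ and $T={\rm T}\pn(-1)=(V\otimes\OO)/\OO(-1)$. Chern classes are regarded as integers. ``Outside codimension $c$'' means outside a closed set of codimension at least $c$. We use the basic properties of reflexive sheaves \cite{Ha}, as well as
\begin{equation}\label{eq:bott}
\Hom(T,\OO)=\Ext^1(T,\OO)=0,\qquad \Hom(T,\OO(1))=\extp^2V^*.
\end{equation}

\subsection{Subsheaves of the trivial bundle}
A saturated subsheaf $K\subset V\otimes\OO$ of rank $r$ is the same as a rational map $\pn\dashrightarrow G(r,V)$. We call $e=-c_1(K)$ its degree. The map is given by a \emph{Pl\"ucker vector} in $S_e\otimes\extp^rV$, which is pointwise decomposable and has no divisorial zeros. Put $Q_K=((V\otimes\OO)/K)^{\vee\vee}$. The sheaves $K^\vee$ and $Q_K$ are generated outside codimension two by $V^*$ and $V$, respectively.

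Let $\delta(K)\geq0$ be the degree, counted with multiplicities, of the codimension-two part of $\coker(V\otimes\OO\to Q_K)$. Then $\delta(K)=0$ if and only if $K$ is a subbundle outside codimension three. Additivity of ${\rm ch}_2$ gives
\begin{equation}\label{eq:c2}
c_2(K)+c_2(Q_K)+\delta(K)=e^2.
\end{equation}

\subsection{Distributions and their lifts}
A distribution $\sD$ of dimension $k$ and degree $d$ is a saturated subsheaf $\tD\subset{\rm T}\pn$ of rank $k$ with $c_1(\tD)=k-d$. Equivalently, it is a saturated subsheaf $L\subset V\otimes\OO$ of rank $k+1$ and degree $d+1$ that contains $\OO(-1)$. The two are related by
\begin{equation}\label{eq:euler}
0\lra\OO(-1)\lra L\lra\tD(-1)\lra0.
\end{equation}
Contracting $\dV$ with the Pl\"ucker vector of $L$ gives the form $\omega$, whose zero set is $\sing(\sD)$. In this way $\Dist(d,k,n)$ is a locally closed subset of $\PP H^0(\Omega^q_\pn(d+q+1))$.

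\begin{lemma}\label{lem:basic}
A distribution lifts if and only if \eqref{eq:euler} splits. If $\sD\subset\sD'$ and $\sD'$ lifts, then $\sD$ lifts. A distribution of degree zero either has $L=\OO(-1)\oplus(W\otimes\OO)$ for some $W\subset V$, or has codimension one and is defined by some $\theta\in\extp^2V^*$ of rank at least four.
\end{lemma}

\begin{proof}
If $L=\OO(-1)\oplus K$, take for $\Pi$ the Pl\"ucker vector of $K$. Conversely, suppose $\rad\wedge\Pi$ has no divisorial zeros, and let $K$ be the sheaf defined by $\Pi$. Then $\OO(-1)\oplus K\to L$ is an isomorphism outside codimension two, hence everywhere. The second assertion follows by restricting a retraction $L'\to\OO(-1)$.

The last assertion is known \cite[\S2.3]{FKLM}. The spaces $L_x$ sweep out a linear subspace of the Grassmannian, so they contain a fixed $k$-dimensional space or lie in a fixed $(k+2)$-dimensional one. Since $x\in L_x$, the latter must be $V$, and then $q=1$. A form $\theta$ of rank two falls under the first alternative.
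\end{proof}

\subsection{Bourbaki sequences}
Let $F$ be a reflexive sheaf of rank $r$ with $c_1(F)=e$, generated outside codimension two by a space of sections. Let $A$ be a general $(r-1)$-dimensional subspace of that space. On the open set where $F$ is locally free and generated, Kleiman's theorem \cite{Kl} shows that the degeneracy locus of $A$ is empty, or generically reduced of codimension two. Hence $A\otimes\OO$ is saturated in $F$, and we get
\begin{equation}\label{eq:bourbaki}
0\lra A\otimes\OO\lra F\lra\sI_Y(e)\lra0 .
\end{equation}
By the depth lemma, $Y$ is empty or of pure codimension two without embedded points; see \cite[Lemma 3.3]{CM}. Its degree is $c_2(F)$.

The sequence \eqref{eq:bourbaki} remains exact on modules of twisted global sections. So a graded free resolution of $I_Y$ yields one of $F$, after adding $A\otimes\OO$ to the first term. We shall use this, among other cases, for $I_Y=(x_0,x_1)\cap(x_2,x_3)$. We call this $Y$ a \emph{skew pair}. It is the only reduced $Y$ of degree at most two that lies in no hyperplane, and it has the resolution
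\begin{equation}\label{eq:skew}
0\lra\OO(-4)\xrightarrow{(x_0,\dots,x_3)}\OO(-3)^{4}\lra\OO(-2)^{4}\lra\sI_Y\lra0 .
\end{equation}

\subsection{The nine families}
From here until \S\ref{sec:higher} we assume $k,q\geq2$.

\begin{example}[Null-correlation type]\label{ex:null}
Let $U=\CC^4$. The wedge product makes $\extp^2U$ a quadratic space, which we identify with its dual. Its isotropic vectors are the decomposable ones. For $u\neq0$ the subspace $u\wedge U$ is maximal isotropic. These subspaces form a subbundle $\sU\cong{\rm T}\PP^3(-2)$ of the trivial bundle on $\PP^3=\PP(U)$, with quotient $\sU^\vee$ and with a quadratic Pl\"ucker vector $p(u)$.

Given a vector space $\Gamma$ of dimension $k+3$, a generator ${\rm vol}_\Gamma$ of $\extp^{k+3}\Gamma$, and linear maps $\pi\colon V\to U$, $\xi\colon\Gamma\to\extp^2U$ and $\iota\colon\Gamma\to V$, put
\[
\Pi(x)=(\extp^k\iota)\bigl(\xi^*p(\pi x)\cont{\rm vol}_\Gamma\bigr).
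\]
Where it is nonzero, $\Pi(x)$ represents the $k$-dimensional space
\[
K_x=\iota\{\gamma\in\Gamma\mid\xi(\gamma)\wedge\pi(x)=0\}.
\]
If $k=2$ and the maps are general, $K(1)$ is the reflexive pullback of a null-correlation bundle on $\PP^3$.
\end{example}

Each normal form in Theorem \ref{thm:B} gives a pointwise decomposable $\omega$ that depends polynomially on a point of an affine space. The \emph{family} with a given name consists of the resulting forms that are nonzero and have no divisorial zeros. Its closure in $\Dist(2,k,n)$ has the same name.

\begin{lemma}\label{lem:general}
Each family is nonempty and irreducible. Its general member satisfies $\codim\sing(\sD)\geq3$, and $c=c_2(\tD(-1))$ has the following value.
\[
\begin{array}{c|ccccccccc}
 &\cV_2&\cV_{1,1}&\cM&\cN&\cP_{1,1}&\cP_2&\cC_{1,1,1}&\cC'&\cC_{1,2}\\ \hline
c&0&1&2&2&3&4&4&4&5
\end{array}
\]
\end{lemma}

\begin{proof}
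We first check that a general $\Pi$ vanishes only in codimension at least three. For $\cV_2$ and $\cV_{1,1}$ the codimension is $q+2$. For $\cP_2$ and $\cP_{1,1}$ it is $k+1$. For $\cM$, a zero of $\Pi$ satisfies $f=b_1=\dots=b_k=0$ or $X(x)\in\langle z_1,\dots,z_k\rangle$, and these conditions have codimensions $k+1$ and $q+1$. For $\cN$, a general $\pi$ is surjective and a general $\iota$ is injective, because $k+3\leq n+1$. The image of a general $\xi$ is $\extp^2U$ or a nondegenerate hyperplane, so it maps onto every $\extp^2U/(u\wedge U)$. Thus $\Pi$ vanishes only on $\ker\pi$.

These six normal forms are preserved when $g\in\GL(V)$ acts on the values of $\Pi$ alone. For fixed $x$, the condition $x\in gK_x$ has codimension $q+1\geq3$ in $\GL(V)$. Hence a general $\rad\wedge\Pi$ vanishes in codimension at least three, and $\tD(-1)\cong K$. The values of $c$ for $\cV_2$ and $\cV_{1,1}$ are clear, and those for $\cP_2$ and $\cP_{1,1}$ follow from \eqref{eq:c2}. For $\cM$ and $\cN$, outside codimension three, $K$ is the kernel of a surjection $\OO(-1)\oplus\OO^k\to\OO(1)$ or $\Gamma\otimes\OO\to\pi^*\sU^\vee$, respectively. Both give $c=2$.

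In the last three families, $\omega$ comes from a map $T\to Q$, where $Q$ is $\OO(1)^3$ for $\cC_{1,1,1}$, the cokernel of $(l_1,l_2,l_3)\colon\OO\to\OO(1)^3$ for $\cC'$, and $\OO(1)\oplus\OO(2)$ for $\cC_{1,2}$. This $Q$ is locally free outside codimension three, and the maps considered generate $T^\vee\otimes Q$. So a general one drops rank in codimension $k+1\geq3$. Finally, \eqref{eq:c2} and \eqref{eq:euler} give $c=7-c_2(Q)$.
\end{proof}

\section{Study of quadratic multivectors}\label{sec:quad}

The following proposition classifies the rational maps of degree two from $\pn$ to $G(k,V)$. The method is that of \cite[Lemma 4.1]{CM}, which draws on \cite{BR}; we remove the cohomological hypotheses made there. For related results on embeddings and on globally generated sheaves, see \cite{SU,BHM}.

\begin{proposition}\label{prop:quad}
The Pl\"ucker vector $\Pi$ of a saturated subsheaf $K\subset V\otimes\OO$ of rank $k$ and degree two has one of the first six normal forms in Theorem \ref{thm:B}. If $c_2(K)=2$, $\delta(K)=0$ and $H^0(K^\vee(-1))=0$, then $\Pi$ is as in Example \ref{ex:null} with $\pi$ surjective, and $K^\vee$ has the resolution
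\begin{equation}\label{eq:resnull}
0\lra\OO(-2)\stackrel{\pi}{\lra}U\otimes\OO(-1)\xrightarrow{a\,\mapsto\,\xi^*(\pi x\wedge a)}\Gamma^*\otimes\OO\lra K^\vee\lra0 .
\end{equation}
\end{proposition}

\begin{proof}
Apply \eqref{eq:bourbaki} to $K^\vee$. If $c_2(K)\leq1$, then $Y$ is empty or linear. If it is empty, then $K^\vee\cong\OO(2)\oplus\OO^{k-1}$. If it is linear, then $K^\vee$ is the cokernel of a map $\OO\to\OO(1)^2\oplus\OO^{k-1}$. The second component of this map is nonzero, since $K^\vee$ is reflexive. So $K^\vee\cong\OO(1)^2\oplus\OO^{k-2}$. We obtain $(\cV_2)$ and $(\cV_{1,1})$. If $c_2(Q_K)\leq1$, the same argument for $Q_K$ gives $(\cP_2)$ and $(\cP_{1,1})$.

By \eqref{eq:c2}, the remaining case is $c_2(K)=2$ and $\delta(K)=0$. Then $K^\vee$ is generated outside codimension three, so $Y$ is reduced of degree two. If $Y$ lies in a hyperplane, it is a complete intersection, and
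\begin{equation}\label{eq:resmix}
0\lra\OO(-1)\xrightarrow{(f,b_1,\dots,b_k)}\OO(1)\oplus\OO^k\lra K^\vee\lra0 .
\end{equation}
The map $V^*\otimes\OO\to K^\vee$ lifts to the middle term. Thus $K\to V\otimes\OO$ is the restriction of a map $(X,z_1,\dots,z_k)\colon\OO(-1)\oplus\OO^k\to V\otimes\OO$. This gives $(\cM)$, and here $H^0(K^\vee(-1))\neq0$.

Otherwise $Y$ is a skew pair. Then \eqref{eq:skew} gives a resolution with the terms of \eqref{eq:resnull}, where $\pi=(x_0,\dots,x_3)$. The rows of the middle map are linear syzygies of $x_0,\dots,x_3$, hence Koszul syzygies. So this map has the stated form for some $\xi$. Lifting $V^*\otimes\OO\to K^\vee$ to $\Gamma^*\otimes\OO$ defines $\iota$, and we get $(\cN)$.
\end{proof}

\section{Lifts of degree-two distributions}\label{sec:lift}

In this section $\sD$ has degree two, and we write $Q=Q_L$ and $\delta=\delta(L)$. The map $V\otimes\OO\to Q$ factors through $T$. By \eqref{eq:c2}, we have $c_2(L)+c_2(Q)+\delta=9$. Therefore
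\begin{equation}\label{eq:dichotomy}
c_2(L)\leq4\qquad\text{or}\qquad c_2(Q)+\delta\leq4 .
\end{equation}
We treat these two cases in turn.

\subsection{Tangent sheaves with small second Chern class}

\begin{proposition}\label{prop:tangent}
If $c_2(L)\leq4$, then $\sD$ lifts.
\end{proposition}

\begin{proof}
Put $W_0=H^0(L)\subset V$, $W=V/W_0$ and $L_0=L/(W_0\otimes\OO)\subset W\otimes\OO$. The radial field gives an exact sequence
\begin{equation}\label{eq:L0}
0\lra\OO(-1)\lra L_0\lra K_0\lra0,
\end{equation}
and it suffices to split it. Let $k_0=\rk K_0$, so that $\dim W=k_0+q+1\geq3$. Then $(W\otimes\OO)/\OO(-1)$ is reflexive, and so is its saturated subsheaf $K_0$. The sheaf $E=K_0^\vee$ has $c_1(E)=2$ and $c_2(E)=c_2(L)-2\leq2$. In particular $k_0\geq1$.

We record two properties of $K_0$. First, it has no nonzero saturated subsheaf with $c_1=0$. Indeed, the preimage in $L$ of such a subsheaf is a distribution of degree zero and codimension at least two. By Lemma \ref{lem:basic}, it lies in $\OO(-1)+W_0\otimes\OO$.

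Second, on a general line $\ell$ the sheaf $(W\otimes\OO)/\OO(-1)$ is the sum of a trivial bundle and of a summand $\OO_\ell(1)$, given by the direction of $\ell$. As $\ell$ is not tangent to $\sD$, the bundle $K_0|_\ell$ injects into the trivial quotient. Hence $E|_\ell$ is the sum of a trivial bundle and of a positive part $E_+$, which is $\OO_\ell(1)^2$ or $\OO_\ell(2)$.

\smallskip
\emph{Step 1: $E$ is globally generated outside codimension two.}
Let $b$ be the blow-up of a general point $o$, and let $\varphi$ be the projection of the blow-up onto the space $\PP^{n-1}$ of lines through $o$. The sheaf $P=\varphi_*b^*E(-1)$ is reflexive of rank two, with general fiber $H^0(E(-1)|_\ell)$. The sheaf $R^1\varphi_*b^*E(-1)$ is torsion. Restrict to a general line of $\PP^{n-1}$, which corresponds to a general plane through $o$. The Leray spectral sequence and Riemann--Roch give
\[
c_1(P)+2\ \geq\ \chi(E(-1)|_{\PP^2})=3-c_2(E)\ \geq\ 1 .
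\]
So $P^\vee\cong P(-c_1(P))$ embeds in $P(1)$. Moreover $H^0(P(1))=H^0(E\otimes\sI_o)$.

Evaluation at $o$ gives a map from $P$ to a trivial bundle. Its components are sections of $P^\vee$, and so they produce sections of $E$ vanishing at $o$. Let $\ell$ be a general line through $o$. If $E_+=\OO_\ell(1)^2$, evaluation is injective on the fiber of $P$ at $\ell$, and the sections obtained span $H^0(E_+(-o))$. If $E_+=\OO_\ell(2)$, evaluation has rank one. The isomorphism $P^\vee\cong P(-c_1(P))$ takes a nonzero functional to a generator of its kernel, so the sections obtained span $H^0(E_+(-2o))$.

Now fix a general $\ell$ and let $o$ move on it. In both cases, the image of $H^0(E)$ in $H^0(E|_\ell)$ contains $H^0(E_+)$. Therefore the cokernel $C$ of $H^0(E)\otimes\OO\to E$ restricts to a trivial bundle on $\ell$. Then $C^\vee\subset K_0$ is saturated with $c_1=0$, so it is zero. Hence $C|_\ell=0$, which proves the claim.

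\smallskip
\emph{Step 2: the module $M=H^0_*(E)$ has $\pd M\leq2$.}
By Step 1 we may apply \eqref{eq:bourbaki}, with $\deg Y\leq2$. It is enough to see that $\pd S/I_Y\leq3$. This is due to Engheta \cite{En}, and we recall why. If $Y$ is nonempty and reduced, it is a complete intersection or a skew pair. Otherwise $I_Y$ is primary to an ideal $\mathfrak p=(x_0,x_1)$ and contains $\mathfrak p^2$. Then $\mathfrak p/I_Y$ is torsion free of rank one over the polynomial ring $S/\mathfrak p$, with two generators. So it has projective dimension at most one over $S/\mathfrak p$, and at most three over $S$. The bound for $S/I_Y$ follows.

\smallskip
\emph{Step 3: the splitting.}
Let $I\subset S$ be the ideal generated by $W^*$. The sequence \eqref{eq:L0} splits locally on $\pn\setminus\PP(W_0)$. The obstruction to splitting it on this open set lies in
\[
H^1(\pn\setminus\PP(W_0),E(-1))\subset H^2_I(M).
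\]
We have $\operatorname{depth}_IM\geq\dim W-\pd M$. If $k_0=1$, then $M$ is free and $\dim W\geq4$. If $k_0\geq2$, then $\dim W\geq5$. In both cases the depth is at least three, so $H^2_I(M)=0$. The resulting retraction $L_0\to\OO(-1)$ extends across $\PP(W_0)$, because $L_0^\vee$ is reflexive.
\end{proof}

\subsection{Normal sheaves with small second Chern class}

\begin{lemma}\label{lem:section}
If $H^0(Q(-2))\neq0$, then $\sD$ lifts or has the form $(\cC_{1,2})$.
\end{lemma}

\begin{proof}
There is a saturated subsheaf $\OO(m)\subset Q$ with $m\geq2$. The kernel $L'$ of $V\otimes\OO\to Q/\OO(m)$ contains $L$, has corank $q-1\geq1$, and has degree $3-m$. It is not constant, since it contains $\OO(-1)$. So $m=2$, and $L'$ is a distribution of degree zero. By Lemma \ref{lem:basic}, either $\sD$ lifts, or $q=2$ and $\theta\wedge\omega=0$ for some $\theta\in\extp^2V^*$ of rank at least four. In the latter case the coefficients of the $1$-form $\theta$ generate an ideal of height at least four. The division lemma \cite{Sa} then gives $\omega=\theta\wedge\eta$. Contracting with $\rad$ shows that $\rad\cont\eta=0$.
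\end{proof}

Apply \eqref{eq:bourbaki} to $Q$ and a general subspace $A\subset V$ of dimension $q-1$:
\begin{equation}\label{eq:Y}
0\lra A\otimes\OO\lra Q\lra\sI_Y(3)\lra0 .
\end{equation}
Away from $\sing(\sD)$, the scheme $Y$ is the locus where $L_x\cap A\neq0$. Since $x\in L_x$, it contains $\PP(A)$.

\begin{lemma}\label{lem:irred}
The scheme $Y\setminus\sing(\sD)$ is irreducible, and it is smooth at a general point of $\PP(A)$. If $\delta\leq1$, then $Y$ is integral.
\end{lemma}

\begin{proof}
By Kleiman's theorem, $Y\setminus\sing(\sD)$ is smooth wherever $\dim L_x\cap A=1$. This holds at a general $x\in\PP(A)$, because $k+(q-2)<n$. So exactly one component of $Y$ contains $\PP(A)$.

The set of pairs $(x,A)$ with $x\notin\sing(\sD)$ and $L_x\cap A\neq0$ is a bundle of Schubert varieties over $\pn\setminus\sing(\sD)$, so it is irreducible. Hence monodromy in $A$ permutes the components of $Y\setminus\sing(\sD)$ transitively. It fixes the one containing $\PP(A)$, so there is no other.

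If $\delta\leq1$, then $V\otimes\OO\to Q$ has corank at most one outside codimension three. So $A\otimes\OO\to Q$ has maximal rank at the generic point of any codimension-two component of $\sing(\sD)$. Thus no component of $Y$ lies in $\sing(\sD)$. As $Y$ has no embedded points, it is integral.
\end{proof}

The next lemma uses the following theorem of Brodmann and Schenzel \cite[Theorem 1.2]{BS}. An integral nondegenerate $Y\subset\pn$ with $\deg Y=\codim Y+2$ is either arithmetically Cohen--Macaulay, or the birational projection of a variety of minimal degree $\widetilde Y\subset\PP^{n+1}$ from a point outside $\widetilde Y$. Recall also that the coordinate ring of a nonlinear variety of minimal degree is Cohen--Macaulay of regularity one \cite{EH}.

\begin{lemma}\label{lem:quartic}
Suppose that $c_2(Q)=4$, that $\delta=0$, and that $Y$ lies in no hyperplane. Then $Y$ is a complete intersection of two quadrics.
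\end{lemma}

\begin{proof}
Since $Y$ is integral and nondegenerate of degree four, it suffices to find two independent quadrics containing it. They exist if $Y$ is arithmetically Cohen--Macaulay, for then its $h$-vector is $(1,2,1)$.

Otherwise let $B$ be the coordinate ring of $\widetilde Y$. It is a Cohen--Macaulay $S$-module of codimension two and regularity one, with Hilbert series $(1+3t)/(1-t)^{n-1}$. As $S_1\to B_1$ is injective and $(1+3t)(1-t)^2=1+t-5t^2+3t^3$, its minimal resolution is
\[
0\lra S(-3)^3\lra S(-2)^5\lra S\oplus S(-1)\lra B\lra0 .
\]
Let $\beta\colon S(-2)^5\to S(-1)$ be the second component of the middle map, and put $G=\ker(\beta\colon\OO(1)^5\to\OO(2))$. The first component induces an exact sequence
\begin{equation}\label{eq:G}
0\lra\OO^3\lra G\lra\sI_Y(3)\lra0 .
\end{equation}
Let $\rho$ be the dimension of the span of the five linear forms in $\beta$. Their zero set is the support of $B/(S/I_Y)$, so it lies in the singular locus of $Y$. Thus $\rho\geq3$. By \eqref{eq:G}, $h^0(\sI_Y(2))=5-\rho$. It remains to exclude $\rho=4$ and $\rho=5$.

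The composition $\alpha\colon T\to Q\to\sI_Y(3)$ is surjective off $\sing(\sD)$. By \eqref{eq:bott} it lifts to a map $\theta\colon T\to G$. This map is given by five skew forms: at the point $x$, it sends the class of $y\in V$ to $(\theta_i(x,y))_i$.

Let $v\in A$ be general, viewed as a section of $T$. Since $\alpha(v)=0$, the section $\theta(v)$ lies in $H^0(\OO^3)$. We claim that it is nonzero. Otherwise, by skew-symmetry, $T\to\OO(1)^5$ vanishes at the point $[v]$. This is a smooth point of $Y$ by Lemma \ref{lem:irred}, so $G$ is a subbundle of $\OO(1)^5$ near it. Then $\alpha$ is not surjective at $[v]$, although $[v]\notin\sing(\sD)$. The claim follows. Since $\delta=0$, we conclude that
\begin{equation}\label{eq:two}
\coker\theta\ \text{ is generated by two sections outside codimension three.}
\end{equation}

View $\beta$ as a surjection $x\mapsto\bar x$ from $V$ onto $\bar V=\CC^\rho$. Then $G=G_0\oplus\OO(1)^{5-\rho}$, where $G_0=\ker(\bar V^*\otimes\OO(1)\to\OO(2))$. The $G_0$-component of $\theta$ is a trilinear form $\tau(x,y,w)$ on $V\times V\times\bar V$. It is skew in $x$ and $y$, and satisfies $\tau(x,y,\bar x)=0$. Hence it comes from an alternating form $\tau\in\extp^3\bar V^*$.

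Suppose that $w\cont\tau=0$ for some nonzero $w\in\bar V$. This is always the case if $\rho=4$. Evaluation at $w$ gives a map $\coker\theta\to\OO(1)$. It is surjective where $\bar x\wedge w\neq0$, that is, outside codimension $\rho-1\geq3$. This contradicts \eqref{eq:two}, since two linear forms have common zeros in codimension at most two.

So $\rho=5$ and $\tau$ has no kernel. A $3$-form in five variables is dual to a bivector, and therefore $\tau=\lambda\wedge\sigma$, where $\lambda\in\bar V^*$ and the $2$-form $\sigma$ is nondegenerate on $\ker\lambda$. Consider the hyperplane $H=\{\lambda(\bar x)=0\}\subset\pn$. At a point of $H$ with $\bar x\neq0$, every $\tau(x,y,\cdot)$ lies in the plane spanned by $\lambda$ and $\bar x\cont\sigma$. These two covectors span a subbundle $\OO(1)\oplus\OO$ of $G_0$ on $H\setminus\{\bar x=0\}$. Since $G_0$ has rank four and $c_1(G_0)=3$, the quotient bundle has rank two and determinant $\OO(2)$. It is a quotient of $\coker\theta$, and any two of its sections are dependent along a divisor of $H$. This again contradicts \eqref{eq:two}.
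\end{proof}

\begin{proposition}\label{prop:normal}
If $c_2(Q)+\delta\leq4$, then $\sD$ lifts or has one of the forms $(\cC_{1,1,1})$, $(\cC_{1,2})$, $(\cC')$.
\end{proposition}

\begin{proof}
By \eqref{eq:Y}, $H^0(Q(-2))=H^0(\sI_Y(1))$. In view of Lemma \ref{lem:section}, we may assume that $Y$ lies in no hyperplane.

Suppose $\deg Y\leq2$. By Lemma \ref{lem:irred}, $Y$ has a generically reduced component. So it is reduced, and it is a skew pair. From \eqref{eq:skew} we get
\[
0\lra\OO(-1)\lra\OO^4\lra\OO(1)^4\oplus(A\otimes\OO)\lra Q\lra0 .
\]
The constant map $\OO^4\to A\otimes\OO$ kills $(x_0,\dots,x_3)$, so it is zero. Then $\sI_Y(3)$ is a direct summand of the reflexive sheaf $Q$, which is impossible. Hence $\deg Y\in\{3,4\}$. It follows that $\delta\leq1$ and that $Y$ is integral.

If $\deg Y=3$, then $Y$ has minimal degree, and its resolution gives
\[
0\lra\OO^2\lra\OO(1)^3\oplus(A\otimes\OO)\lra Q\lra0 .
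\]
By \eqref{eq:bott}, the map $T\to Q$ lifts to the middle term, and the lift has the form $(\theta_1,\theta_2,\theta_3,0)$. So $\OO(1)^3\to Q$ is generically surjective, which forces the constant map $\OO^2\to A\otimes\OO$ to be surjective. Thus $q\leq3$ and $Q\cong\OO(1)^3/\OO^{3-q}$. Taking the $q$-th exterior power of $T\to Q$, we find $(\cC_{1,1,1})$ if $q=3$ and $(\cC')$ if $q=2$.

If $\deg Y=4$, then $\delta=0$, and Lemma \ref{lem:quartic} gives
\[
0\lra\OO(-1)\lra\OO(1)^2\oplus(A\otimes\OO)\lra Q\lra0 .
\]
The map $V\otimes\OO\to Q$ has a unique lift $\phi$ to the middle term, and $\phi$ sends $L$ into the kernel $\OO(-1)$. The component $V\to A$ of $\phi$ is the identity on $A$, so $\phi$ does not kill the radial field. Hence a multiple of $\phi|_L$ splits \eqref{eq:euler}.
\end{proof}

\section{The null-correlation component}\label{sec:null}

We give $\Fol(2,k,n)$ the scheme structure defined by the equations of decomposability and integrability. Where $\omega\neq0$, and over any Artinian base, $\omega$ is decomposable and integrable if and only if $d\omega$ is decomposable. Indeed, integrability says that the factors of $\omega$ divide $d\omega$, and conversely $(q+3)\omega=\rad\cont d\omega$.

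Write $d\omega=\Pi\cont\dV$. That $\Pi\cont\dV$ is closed means that the curl $D\Pi=\sum_idx_i\cont\partial\Pi/\partial x_i$ vanishes. Let $\sQ\subset\PP(S_2\otimes\extp^kV)$ be the subscheme defined by the Pl\"ucker equations for $\Pi(x)$. Then $\Fol(2,k,n)$ is an open subscheme of the linear section $\sQ\cap\{D\Pi=0\}$. For $k=2$, compare \cite[Lemma 2.1]{CM}.

\subsection{Regular pairs}
Let $\pi\colon V\to U$ be surjective, and let $\Gamma\subset V\oplus\extp^2U$ be a subspace of dimension $k+3$, with projections $\iota$ and $\xi$. We call $(\pi,\Gamma)$ a \emph{regular pair} if neither $\Gamma\cap\extp^2U$ nor $\xi(\Gamma)^\perp$ contains a nonzero isotropic vector. Equivalently, for every $u\neq0$, we have $\Gamma\cap(u\wedge U)=0$ and $\Gamma$ maps onto $\extp^2U/(u\wedge U)$. Regular pairs form a smooth variety $\sR$. Example \ref{ex:null} defines a morphism $\sR\to\sQ$, and the corresponding $\Pi$ vanishes exactly on $\ker\pi$.

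\begin{lemma}\label{lem:regular}
Let $K\subset V\otimes\OO$ be saturated of rank $k$ and degree two. If $c_2(K)=2$, $\delta(K)=0$ and $H^0(K^\vee(-1))=0$, then $K$ comes from a regular pair.
\end{lemma}

\begin{proof}
Take $\pi$, $\xi$ and $\iota$ from Proposition \ref{prop:quad}. A nonzero isotropic $\sigma$ lies in $\pi x\wedge U$ along a linear space of codimension two. If $\sigma\perp\xi(\Gamma)$, then \eqref{eq:resnull} shows that $K^\vee$ is not locally free along that space, which contradicts reflexivity. Next, suppose that some $\gamma\neq0$ has $\iota(\gamma)=0$ and $\xi(\gamma)$ isotropic or zero. Then $K\to V\otimes\OO$ drops rank in codimension at most two, which contradicts $\delta(K)=0$. So $(\iota,\xi)$ is injective and the pair is regular.
\end{proof}

\begin{lemma}\label{lem:smooth}
The morphism $\sR\to\sQ$ is smooth of relative dimension $17$.
\end{lemma}

\begin{proof}
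As $\sR$ is smooth, it suffices to show that the differential is surjective onto the Zariski tangent space, with a $17$-dimensional kernel. A regular pair defines a nonconstant, hence finite, morphism $\PP^3\to G(k,V)$. Let $E$ and $F$ be the pullbacks of the dual tautological subbundle and of the quotient bundle. With $\Gamma'=(V\oplus\extp^2U)/\Gamma$, we have
\[
0\to\sU\to\Gamma^*\otimes\OO_{\PP^3}\to E\to0,\qquad
0\to\sU\to\Gamma'\otimes\OO_{\PP^3}\to F\to0 .
\]
A first-order deformation of $[\Pi]$ is determined by the induced deformation of the map $\pn\setminus\PP(\ker\pi)\to G(k,V)$. So, after splitting $\pi$, the tangent space of $\sQ$ injects into
\begin{equation}\label{eq:tangent}
\bigoplus_{m\geq0}\operatorname{Sym}^m(\ker\pi)^*\otimes H^0(\PP^3,E\otimes F(-m)).
\end{equation}

We compute this space from the resolution
\[
0\to\sU\otimes\sU\to(\Gamma^*\oplus\Gamma')\otimes\sU\to\Gamma^*\otimes\Gamma'\otimes\OO_{\PP^3}\to E\otimes F\to0 .
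\]
For $m\geq0$, the groups $H^0(\sU(-m))$ and $H^1(\sU(-m))$ vanish. The group $H^2(\sU(-m))$ is $\CC$ for $m=2$ and zero otherwise. Moreover $\extp^2\sU\cong\Omega^1_{\PP^3}$, and $\operatorname{Sym}^2\sU$ is the cokernel of the injection $U\otimes\OO_{\PP^3}(-3)\to\operatorname{Sym}^2U\otimes\OO_{\PP^3}(-2)$. It follows that $H^1(\sU\otimes\sU)=\CC$ and that
\[
H^2(\sU\otimes\sU(-m))=\ker\bigl(U\otimes\operatorname{Sym}^{m-1}U\to\operatorname{Sym}^2U\otimes\operatorname{Sym}^{m-2}U\bigr).
\]
This kernel is $U$ for $m=1$, is $\extp^2U$ for $m=2$, and is zero for all other $m\geq0$.

Consequently $\Gamma^*\otimes\Gamma'\to H^0(E\otimes F)$ is surjective with a one-dimensional kernel. Also $h^0(E\otimes F(-1))=4$, and $H^0(E\otimes F(-m))=0$ for $m\geq3$. For $m=2$, the inclusion of either factor $\sU$ into $\extp^2U\otimes\OO_{\PP^3}$ induces an isomorphism $H^2(\sU\otimes\sU(-2))\cong\extp^2U$, because $H^1(\sU^\vee\otimes\sU(-2))=0$. By Schur's lemma the two isomorphisms are proportional. Thus $H^0(E\otimes F(-2))$ is the kernel of the natural map $\extp^2U\to\Gamma^*\oplus\Gamma'$. An element of this kernel lies in $\Gamma$ and is orthogonal to $\xi(\Gamma)$. So it is isotropic, and it vanishes by regularity.

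The variations of $\Gamma$ therefore fill the summand $m=0$ of \eqref{eq:tangent}. The differential of the finite morphism $\PP^3\to G(k,V)$ injects $U=H^0({\rm T}\PP^3(-1))$ into $H^0(E\otimes F(-1))$. So the variations of $\pi$ in $\Hom(\ker\pi,U)$ fill the summand $m=1$. This proves surjectivity. The kernel has dimension $1+4(n+1)-4(n-3)=17$.
\end{proof}

\subsection{The integrability equations}

\begin{proposition}\label{prop:equations}
A regular pair satisfies $D\Pi=0$ if and only if $\pi\circ\iota=0$. Such pairs exist if and only if $q\geq5$. At such a pair with $\ker\iota\neq0$ and $\rk\xi=\min(k,3)+3$, the subscheme $\{D\Pi=0\}\subset\sR$ is smoothly equivalent to the germ in Theorem \ref{thm:C}.
\end{proposition}

\begin{proof}
By regularity, $\Gamma\cap\extp^2U$ and $\xi(\Gamma)^\perp$ are nondegenerate of dimension at most one. So $\rk\xi=r+3$ with $r\in\{2,3\}$. Choose an orthonormal basis $e_0,\dots,e_5$ of $\extp^2U$ such that $e_0,\dots,e_{r+2}$ span $\xi(\Gamma)$ and $\Gamma\cap\extp^2U\subset\CC e_0$. Then $\Gamma$ has a basis consisting of vectors $(z_i,0)$ and $(w_a,e_a)$, where
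\begin{equation}\label{eq:slice}
V=\langle z_1,\dots,z_{k-r}\rangle\oplus\langle w_1,\dots,w_{r+2}\rangle\oplus V',\qquad w_0\in V',\qquad\dim V'=q-1 .
\end{equation}
Here $w_0=0$ exactly when $\ker\iota\neq0$. Let $\Sigma\subset\sR$ be the slice obtained by letting the surjection $\pi$ and the vector $w_0\in V'$ vary, with the other data fixed.

The space $U\oplus U^*$ is the spin module of $\extp^2U$; see \cite[Chapter III]{Ch}. The $e_a$ act on it by anticommuting involutions $\gamma_a$ that exchange $U$ and $U^*$. For distinct $a,b,c$, the bilinear form $\langle u,\gamma_a\gamma_b\gamma_cu'\rangle$ on $U$ is symmetric, and the associated quadrics are the Pl\"ucker coordinates of $u\wedge U$. Put $\gamma_*=\gamma_5$ if $r=2$, and $\gamma_*=1$ if $r=3$. With $u=\pi(x)$ and multi-indices in $\{0,\dots,r+2\}$, we have on $\Sigma$
\[
\Pi=\Pi_r\wedge z_1\wedge\dots\wedge z_{k-r},\qquad
\Pi_r=\sum_{|I|=r}\langle u,\gamma_*\gamma_Iu\rangle\,w_I .
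\]
Set $\psi_a=\gamma_a\pi(w_a)\in U^*$. Differentiating, we get
\[
D\Pi_r=\pm2\sum_{|J|=r-1}\Bigl\langle u,\gamma_*\gamma_J\sum_{a\notin J}\psi_a\Bigr\rangle\,w_J .
\]

We now decompose the equation $D\Pi=0$ according to \eqref{eq:slice}. Since $\pi$ is surjective and the $\gamma_a$ are invertible, the following steps preserve the ideal of the equations.
\begin{itemize}
\item The terms not containing $z_i$ say that $\partial_{z_i}\Pi_r=0$, that is, $\pi(z_i)=0$.
\item The terms with $0\notin J$ say that $\sum_{a\notin J}\psi_a=0$. Equivalently, $\psi_1,\dots,\psi_{r+2}$ have a common value $\psi$, and $\psi_0=-3\psi$.
\item For $0\in J$ we then have $\sum_{a\notin J}\psi_a=4\psi$. So these terms say that $\psi\otimes w_0=0$.
\end{itemize}
Thus $\pi$ is determined by $\pi'=\pi|_{V'}$ and $w_0$, and the only remaining equation is
\begin{equation}\label{eq:local}
\pi'(w_0)\otimes w_0=0\quad\text{in }U\otimes V'.
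\end{equation}

At a closed point, \eqref{eq:local} means $\pi'(w_0)=0$. So $D\Pi=0$ if and only if $\pi$ kills all the $w_a$ and $z_i$, that is, $\pi\circ\iota=0$. In this case $\pi'$ is surjective, which requires $q-1\geq4$. Conversely, any surjective $\pi'$ together with $w_0=0$ gives a solution. Near a surjective $\pi'$, use the coordinates $t=\pi'(w_0)\in U$ and $q-5$ further linear coordinates $y_l$ of $w_0$. Then \eqref{eq:local} becomes $t_it_j=t_iy_l=0$, and $\pi'$ is free.

It remains to see that the action map $\GL(V)\times\SL(U)\times\Sigma\to\sR$ is smooth at $w_0=0$ when $r=\min(k,3)$. Since $\pi$ is free on $\Sigma$, we need only obtain all first-order variations of $\Gamma$. If $r=3$, then $\xi$ stays surjective. If $r=k=2$, then $\xi$ stays injective, and $\mathfrak{sl}(U)=\mathfrak{so}_6$ gives every variation of the hyperplane $\xi(\Gamma)$. So it is enough to vary the $z_i$ and $w_a$. The algebra $\mathfrak{gl}(V)$ gives all variations of the independent vectors $z_i,w_1,\dots,w_{r+2}$. The rotations of the planes $\langle e_0,e_a\rangle$, for $1\leq a\leq r+2$, move $w_0$ in the directions $w_a$. The slice moves $w_0$ in $V'$. Hence the map is smooth. As $\{D\Pi=0\}$ is invariant under the group, the last assertion follows.
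\end{proof}

\section{Classification results}\label{sec:class}

We now put the previous sections together.

\begin{proof}[Proof of Theorem \ref{thm:B}]
By \eqref{eq:dichotomy} and Propositions \ref{prop:tangent} and \ref{prop:normal}, the distribution lifts or has one of the last three forms. If it lifts, Proposition \ref{prop:quad} applies to a complement $K$ of $\OO(-1)$ in $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Theorem \ref{thm:B} and Lemma \ref{lem:general}, the listed closed sets are irreducible and cover $\Dist(2,k,n)$. We must show that none contains another.

The number $c=c_2(\tD(-1))$ is locally constant on the open set where $\codim\sing(\sD)\geq3$. Indeed, a plane that misses $\sing(\sD)$ also misses the singular sets of nearby distributions, and on this plane the tangent sheaves form a family of vector bundles. By Lemma \ref{lem:general}, it remains to compare $\cM$ with $\cN$, and $\cP_2$ with $\cC_{1,1,1}$ or $\cC'$.

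The sections of $L^\vee(j)$ are the $k$-vectors of degree $j+3$ with values in $\extp^kL_x$. They are the solutions of a linear system whose coefficients are linear in $\omega$. So $h^0(L^\vee(j))$ is upper semicontinuous. The same holds for $h^0(Q_L(j))$, by using the annihilator of $L$ in $V^*\otimes\OO$. Put $m=n+1\geq5$ and $s=\dim S_2=\binom m2+m$.

\smallskip
\emph{The sets $\cM$ and $\cN$.}
For general members of these families, $K^\vee$ has the resolutions \eqref{eq:resmix} and \eqref{eq:resnull}. Indeed, the two cokernels agree with $K^\vee$ outside codimension two. They are reflexive, because they have projective dimension at most one and two, and are locally free outside codimension three and four, respectively. Hence $h^0(L^\vee(-1))$ is generically $2$ on $\cM$ and $1$ on $\cN$. So $\cN\not\subset\cM$.

For the converse we count dimensions. A general member of $\cN$ is determined by a pair $(\pi,\Gamma)$ modulo the free action of $\GL(U)$. Therefore
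\[
\dim\cN\leq4m+(k+3)(q+4)-16=k(q+1)+7m-7 .
\]
For a general $\Pi$ of type $(\cM)$, the space $H^0(K(1))$ is spanned by the fields $b_iz_j-b_jz_i$. It determines $Z=\langle z_1,\dots,z_k\rangle$, and it determines $b=(b_i)\in V^*\otimes Z^*$ up to a scalar. For fixed $Z$ and $b$, let $X$ take values in a fixed complement of $Z$. Then the linear map $(f,X)\mapsto\Pi$ is injective. So $[\Pi]$ depends on at least
\[
k(q+1)+(km-1)+\bigl(s+(q+1)m-1\bigr)
\]
parameters. The lifts of a given general member form an affine space of dimension $h^0(K^\vee(-1))=1$. Thus $\dim\cM\geq k(q+1)+m^2+s-3$. For $m\geq5$ this exceeds $\dim\cN$, so $\cM\not\subset\cN$.

\smallskip
\emph{The set $\cP_2$ and the sets $\cC_{1,1,1}$, $\cC'$.}
A general member of $\cP_2$ lies in the degree-zero foliation defined by $(l_1:\dots:l_q)$, with corank one. So it has $H^0(Q_L(-2))\neq0$. A general member of $\cC_{1,1,1}$ or $\cC'$ has $Q_L=\OO(1)^3/\OO^{3-q}$, and $H^0(Q_L(-2))=0$. Hence neither of these sets lies in $\cP_2$.

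Counting the $\theta_i$ and the $l_i$ up to scalars, we see that both sets have dimension at most $3\binom m2+3m-2=3s-2$. In $\cP_2$, fix independent $l_1,\dots,l_q$. Then $\omega$ depends linearly and injectively on the class of $\eta$ modulo the $dl_i$. So $\dim\cP_2\geq(k+1)s-1\geq3s-1$, and $\cP_2$ lies in neither set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Proposition \ref{prop:equations}, the regular pairs with $D\Pi=0$ are those with $\Gamma\subset\ker\pi\oplus\extp^2U$. They form an open subset of a Grassmann bundle over the space of surjections $\pi$. This set is nonempty exactly when $q\geq5$, and it is then irreducible of dimension $4(n+1)+(k+3)q$. For such a pair, $K_x\subset\ker\pi$. So $\rad\wedge\Pi$ vanishes only on $\ker\pi$, and it defines a foliation of degree two.

By Lemma \ref{lem:smooth}, these foliations form an irreducible open subset of $\Fol(2,k,n)$, of dimension $4n+(k+3)q-13$. Its closure is a component, which we call $\NC_{k,n}$. It is not classical. Indeed, for a general member of a classical component, $K$ splits, or $Q_K$ splits, or there is a subfoliation of degree one and corank one, so that $H^0(K^\vee(-1))\neq0$. None of this happens for a regular pair.

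Now let a foliation lie in no classical component. The proofs of \cite[Theorems A and B]{CM} show that it is the linear pullback of a foliation as in the second case of \cite[Lemma 4.1]{CM}. That is, the tangent sheaf of the latter is the reflexive pullback of ${\rm T}\PP^3(-1)$ or of a null-correlation bundle, and $d\omega$ vanishes in codimension at least three. For the sheaf $K$ defined by $d\omega$, this gives $c_2(K)=2$, $\delta(K)=0$ and $H^0(K^\vee(-1))=0$. By Lemma \ref{lem:regular}, the foliation comes from a regular pair. So $q\geq5$ and it lies in $\NC_{k,n}$.

The local structure follows from Lemma \ref{lem:smooth} and Proposition \ref{prop:equations}. For $q=5$, the ring $\CC[t_1,\dots,t_4]/(t)^2$ has length five. For $q\geq6$, the ideal equals $(t)\cap(t,y)^2$. It has the reduced component $(t)$ and the embedded prime $(t,y)$, of codimension $q-5$ in that component.
\end{proof}

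For $k=2$ and $n=7$ we recover the dimensions $40$ and $44$ of the component and of its Zariski tangent space, computed in \cite[\S5]{CM}.

\subsection{Higher degrees}\label{sec:higher}
The construction below is modeled on McCullough's ideals of large projective dimension \cite{Mc}.

\begin{proof}[Proof of Proposition \ref{prop:D}]
Fix $s\geq2$ and $t\geq1$. Let $V$ have coordinates $x_i$ and $y_{ij}$, for $1\leq i\leq s$ and $1\leq j\leq t$. In the free module with basis $g_1,\dots,g_s$, let $R$ be the submodule generated by the $s^2+t-1$ elements
\[
x_ig_h\ \ (i\neq h),\qquad x_ig_i-x_1g_1\ \ (i>1),\qquad \sum_iy_{ij}g_i\ \ (1\leq j\leq t).
\]
Put $e=x_1g_1$. The sum over $i$ of the coefficients of $x_ig_i$ is zero for each generator of $R$, so $e\notin R$. On the other hand, $V^*\cdot e\subset R$. Indeed, modulo $R$ we have $x_ie=x_ix_hg_h=0$ for any $h\neq i$, and $y_{ij}e=x_i\sum_hy_{hj}g_h=0$.

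Let $G\subset\OO^{s^2+t}$ be the sheaf of syzygies among $e$ and the generators of $R$. It is reflexive. Let $\epsilon\colon G\to\OO$ be the coefficient of $e$. Since $V^*\cdot e\subset R$, the evaluation map $V^*\otimes\OO\to\OO(1)$ factors through $\epsilon\colon G(1)\to\OO(1)$. Let $F\subset G(1)$ be the image of $V^*\otimes\OO$. Then $L=F^\vee$ is a saturated subsheaf of $V\otimes\OO$ containing $\OO(-1)$.

A retraction $L\to\OO(-1)$ would be a section of $F^{\vee\vee}(-1)\subset G$ with $\epsilon=1$. There is none, because $e\notin R$. Finally $F\subset\OO(1)^{s^2+t}$, so
\[
d+1=c_1(F)\leq\rk F=k+1\leq s^2+t,\qquad q\geq s(t+1)-(s^2+t).
\]
Take $s>C+1$ and then $t$ large. The distribution defined by $L$ has $q>C(d+1)$ and does not lift.
\end{proof}

\end{document}
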